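\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tham}{(M,\omega,\phi)}
\newcommand{\Mexc}{M_{\operatorname{exc}}}
\newcommand{\Mtall}{M_{\operatorname{tall}}}
\newcommand{\Dtall}{\Delta_{\operatorname{tall}}}

\begin{document}

\title[K\"ahler paintings are trivial: a degree argument]{A degree argument for the triviality of paintings of K\"ahler complexity one spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
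Charton, Kessler, and Tolman proved that if a compact, connected Hamiltonian $T$-manifold of complexity one carries an invariant compatible complex structure, then its painting is trivial. We give a short proof of their theorem. K\"ahler reduction provides holomorphic maps between nearby two-dimensional reduced spaces. These maps have degree one, so they are isomorphisms of Riemann surfaces. They fit together into a trivialization of the tall part of the orbit space whose painting is locally constant.
\end{abstract}

\subjclass[2010]{Primary 53D20; Secondary 32M05, 53D35}

\maketitle

\section{Introduction}

Throughout, $T$ is a compact torus and $\ft$ is its Lie algebra. A \textbf{Hamiltonian $T$-manifold} $\tham$ consists of a symplectic manifold $(M,\omega)$, an effective $T$-action, and an invariant moment map $\phi \colon M \to \ft^*$. It has \textbf{complexity one} if $\dim M = 2 \dim T + 2$, and it is \textbf{K\"ahler} if it is equipped with a $T$-invariant complex structure compatible with $\omega$. We write $\bar\phi \colon M/T \to \ft^*$ for the map induced by $\phi$, and
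$$\Sigma_\alpha := \phi^{-1}(\alpha)/T$$
for the \textbf{reduced space} at $\alpha \in \ft^*$.

Invariant compatible complex structures exist on all compact symplectic toric manifolds \cite{Delzant} and on all compact four-dimensional Hamiltonian $S^1$-manifolds \cite{Karshon}. They can fail to exist for complexity one actions in dimension six \cite{Tolman}. Charton, Kessler, and Tolman \cite{CKT} found an obstruction, valid in every dimension, among the invariants of Karshon and Tolman \cite{KT2,KT3}. Our purpose is to give a simpler proof of their result, whose statement requires a few definitions.

Suppose that $\tham$ is compact, connected, and of complexity one. A point $p$ is \textbf{tall} if its orbit $[p]$ is not isolated in $\Sigma_{\phi(p)}$. It is \textbf{exceptional} if all other orbits near $[p]$ in $\Sigma_{\phi(p)}$ have strictly smaller stabilizers. These points form subsets $\Mtall$ and $\Mexc$ of $M$. The \textbf{skeleton} is $S := (\Mexc \cap \Mtall)/T$, and we set $\Dtall := \phi(\Mtall)$.

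The reduced spaces over $\Dtall$ are naturally oriented surfaces, all homeomorphic to one closed, connected, oriented surface $\Sigma$. By a \textbf{trivialization} we mean a map $F \colon \Mtall/T \to \Sigma$ for which
$$(\bar\phi,F) \colon \Mtall/T \longrightarrow \Dtall \times \Sigma$$
is a homeomorphism that preserves the orientations of the fibers. A \textbf{painting} is a continuous map $f \colon S \to \Sigma$ for which $(\bar\phi,f)$ is injective. The paintings \textbf{associated to $M$} are the restrictions of trivializations. Two paintings are \textbf{equivalent} if they become homotopic through paintings after one of them is composed with an orientation-preserving homeomorphism of $\Sigma$. The \textbf{trivial} paintings are those equivalent to locally constant ones.

\begin{theorem}[{\cite[Theorem 1.1]{CKT}}]\label{main}
Every painting associated to a compact, connected K\"ahler Hamiltonian $T$-manifold of complexity one is trivial.
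\end{theorem}

The proof in \cite{CKT} studies the union of those orbits of the complexified torus $T^\C$ that have a tall exceptional point in their closure. Using several finiteness statements for orbits and a decomposition of the local moment cones, it shows that the closure of this union yields disjoint sections of $\bar\phi$ over $\Dtall$. A given painting is then deformed along these sections.

We work with whole reduced spaces instead. If $\beta \in \Dtall$ is close to $\alpha \in \Dtall$, then following $T^\C$-orbit closures defines a holomorphic map $\Sigma_\beta \to \Sigma_\alpha$ of compact Riemann surfaces. As $\beta$ moves to $\alpha$, this map deforms to the identity. It therefore has degree one and is an isomorphism. These isomorphisms carry exceptional orbits to exceptional orbits, and they assemble into a trivialization that is locally constant on $S$. We need no count of orbits, no analysis of cones, and no construction of a homotopy of paintings.

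\begin{remark}
We quote three results. The first is the theorem of Karshon and Tolman that underlies the definition of the associated paintings, together with the convexity of $\Dtall$. The second is the symplectic local normal form. Both are also used in \cite{CKT}, and neither involves a complex structure. The third is the K\"ahler reduction theorem of Heinzner--Loose \cite{HL} and Sjamaar \cite{Sjamaar}. It takes the place of the holomorphic slice theorem, which is used in \cite{CKT} and from which it is derived in \cite{Sjamaar}. It holds in any complexity and concerns a single level of $\phi$. The comparison of different levels is proved here in full.
\end{remark}

The maps between quotients that we use are familiar from the variation of geometric invariant theory quotients \cite{GM,DH,Thaddeus}; see \cite{Fujiki} for K\"ahler manifolds. The closest antecedent of our approach is the work of S\"u\ss\ \cite[Sections 2 and 4]{Suess}. He notes that, for a projective variety of complexity one, each such map is an isomorphism or collapses a curve to a point, and he uses this to describe the orbit space of $T$. For compact K\"ahler manifolds, Wang and Yang \cite[Theorem 1.1]{WY} show that the map from a regular quotient to an adjacent singular one, over the interior of the moment polytope, is a proper modification. We do not rely on these results. The degree argument needs no projectivity, and it treats regular, singular, and boundary values in $\Dtall$ at once.

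The paper is organized in four further sections. Sections~\ref{sec:symplectic} and~\ref{sec:kahler} collect the symplectic and the complex-analytic background. Section~\ref{sec:maps} contains the degree argument, which produces local trivializations. In Section~\ref{sec:proof} we glue them and deduce Theorem~\ref{main}.

\section{Complexity one spaces}\label{sec:symplectic}

In this section, $\tham$ is a compact, connected Hamiltonian $T$-manifold of complexity one, not necessarily K\"ahler. We record the topology of its orbit space and three elementary properties of its exceptional points.

The fibers of $\phi$ are connected \cite{Atiyah}, so $\Mtall = \phi^{-1}(\Dtall)$. The next statement combines \cite[Lemma 2.9]{KT4} with \cite[Proposition 1.2]{KT3}, the latter applied to $\Mtall$.

\begin{theorem}[Karshon--Tolman]\label{KT}
The set $\Dtall$ is convex. There exist a closed, connected, oriented surface $\Sigma$ and a trivialization $\Mtall/T \to \Sigma$. Any two trivializations restrict to equivalent paintings.
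\end{theorem}

We also recall the local normal form \cite{GS,Marle}. Let $p \in M$ have stabilizer $H$, with Lie algebra $\fh$, and choose a splitting $\ft^* = \fh^\circ \oplus \fh^*$, where $\fh^\circ$ is the annihilator of $\fh$. Then $H$ acts on some $\C^k$ by characters $\rho_1,\dots,\rho_k$, with weights $\eta_1,\dots,\eta_k \in \fh^*$, so that an invariant neighborhood $N$ of $p$ is equivariantly identified with a neighborhood of $p=[1,0,0]$ in $T \times_H (\fh^\circ \times \C^k)$, on which
\begin{equation}\label{normalform}
\phi([t,\nu,z]) = \phi(p) + \nu + \tfrac12 \textstyle\sum_j |z_j|^2 \eta_j .
\end{equation}
The following consequences are essentially contained in \cite{KT1,KT3}; we include the short proof.

\begin{lemma}\label{exceptional}
The set $\Mexc$ is closed, and every $T$-equivariant diffeomorphism of $M$ preserves it. The exceptional orbits in each reduced space form a discrete set.
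\end{lemma}

\begin{proof}
Take $p$, $H$, and $N$ as above. The stabilizer of $[t,\nu,z]$ is the stabilizer of $z$ in $H$. By \eqref{normalform}, each point of $N \cap \phi^{-1}(\phi(p))$ outside $T \cdot p$ has the form
\begin{equation}\label{level}
[t,0,z] \quad \text{with} \quad z \neq 0 \quad \text{and} \quad \textstyle\sum_j |z_j|^2 \eta_j = 0 .
\end{equation}

If no $\rho_j$ is trivial, then the points \eqref{level} have stabilizers smaller than $H$, so $p$ is exceptional. If some $\rho_j$ is trivial, then varying $z_j$ changes the orbit of any point of $N$ without changing its stabilizer or its moment value, so $N$ contains no exceptional points. It follows that $M \smallsetminus \Mexc$ is open. Since $T_pM \cong \ft/\fh \oplus \fh^\circ \oplus \C^k$, it also follows that $p$ is exceptional if and only if $\dim (T_pM)^H = 2\dim (T/H)$. Equivariant diffeomorphisms preserve this condition.

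Finally, scaling $z$ by a real number close to $1$ moves a point \eqref{level} to another orbit with the same stabilizer and moment value. So none of the points \eqref{level} is exceptional, which gives the last claim.
\end{proof}

\section{K\"ahler reduction}\label{sec:kahler}

In this section, $\tham$ is a compact, connected K\"ahler Hamiltonian $T$-manifold of any complexity. We recall the complex structure on its reduced spaces and define maps between them.

Because $M$ is compact, the $T$-action extends to a holomorphic $T^\C$-action. For $\alpha \in \phi(M)$, the \textbf{semistable set} is the $T^\C$-invariant set
$$U_\alpha := \{ x \in M \mid \overline{T^\C \cdot x} \cap \phi^{-1}(\alpha) \neq \emptyset \}.$$
The theorem below is proved in \cite{HL} and \cite[Section 2]{Sjamaar}. We follow the formulation in \cite[Section 2]{HM}, applied to the moment map $\phi - \alpha$. Normality is inherited from $M$ on passing to invariant functions; see also \cite[Theorems 1 and 2]{HS}.

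\begin{theorem}[Heinzner--Loose, Sjamaar]\label{reduction}
For every $\alpha \in \phi(M)$, the set $U_\alpha$ is open, and the orbit map $\phi^{-1}(\alpha) \to \Sigma_\alpha$ extends to a continuous $T^\C$-invariant map
$$\pi_\alpha \colon U_\alpha \longrightarrow \Sigma_\alpha .$$
The space $\Sigma_\alpha$ is a normal complex space, in which a function $u$ on an open subset is holomorphic if and only if $u \circ \pi_\alpha$ is holomorphic.
\end{theorem}

Since $U_\alpha$ is open and invariant, and $\pi_\alpha$ is continuous and invariant,
\begin{equation}\label{closure}
y \in \overline{T^\C \cdot x} \cap U_\alpha \quad \Longrightarrow \quad x \in U_\alpha \ \text{ and } \ \pi_\alpha(x) = \pi_\alpha(y).
\end{equation}
Taking $y \in \phi^{-1}(\alpha)$, we see that for every $x \in U_\alpha$ the $T$-orbit $\pi_\alpha(x)$ lies in $\overline{T^\C \cdot x}$.

Let $\bar\pi_\alpha \colon U_\alpha/T \to \Sigma_\alpha$ be the map induced by $\pi_\alpha$. Whenever $\phi^{-1}(\beta) \subseteq U_\alpha$, it restricts to a continuous map
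$$\pi_{\alpha\beta} \colon \Sigma_\beta \longrightarrow \Sigma_\alpha .$$
Note that $\pi_{\alpha\alpha}$ is the identity.

\begin{lemma}\label{holomorphic}
Let $\alpha,\beta \in \phi(M)$ satisfy $\phi^{-1}(\beta) \subseteq U_\alpha$. Then $U_\beta \subseteq U_\alpha$ and $\pi_\alpha = \pi_{\alpha\beta} \circ \pi_\beta$ on $U_\beta$. Moreover, $\pi_{\alpha\beta}$ is holomorphic.
\end{lemma}

\begin{proof}
Given $x \in U_\beta$, choose $y \in \overline{T^\C \cdot x} \cap \phi^{-1}(\beta)$. By \eqref{closure}, applied to both $\beta$ and $\alpha$, we have $\pi_\beta(x) = [y]$, $x \in U_\alpha$, and $\pi_\alpha(x) = \pi_\alpha(y) = \pi_{\alpha\beta}([y])$. This proves the first two claims.

If $u$ is holomorphic on an open subset of $\Sigma_\alpha$, then $(u \circ \pi_{\alpha\beta}) \circ \pi_\beta$ is a restriction of the holomorphic function $u \circ \pi_\alpha$. Hence $u \circ \pi_{\alpha\beta}$ is holomorphic by Theorem~\ref{reduction}.
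\end{proof}

\section{The maps $\pi_{\alpha\beta}$ in complexity one}\label{sec:maps}

From now on, $\tham$ is compact, connected, K\"ahler, and of complexity one. In this section, we show that $\bar\pi_\alpha$ trivializes the orbit space over a neighborhood of $\alpha \in \Dtall$ and is locally constant on the skeleton there. An example, which appears in both \cite{CKT} and \cite{Suess}, shows what to expect.

\begin{example}
Let $S^1$ act on $\CP^2$ with weights $1,0,-1$, and normalize $\phi$ to vanish at $[0:1:0]$. Then $U_0 = \Mtall$ is the complement of the points $[1:0:0]$ and $[0:0:1]$. We may identify $\Sigma_0$ with $\CP^1$ so that $\pi_0([z_0:z_1:z_2]) = [z_0z_2 : z_1^2]$. The skeleton has two components, which come from the point $[0:1:0]$ and the line $\{z_1 = 0\}$. They are sent to $[0:1]$ and $[1:0]$, respectively.
\end{example}

For each $\alpha \in \Dtall$, the compact set $\phi(M \smallsetminus U_\alpha)$ does not contain $\alpha$. Intersecting $\Dtall$ with a small open ball about $\alpha$, we obtain a convex, relatively open neighborhood $V_\alpha \subseteq \Dtall$ of $\alpha$ with
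$$\phi^{-1}(V_\alpha) \subseteq U_\alpha .$$

\begin{proposition}\label{local}
For every $\alpha \in \Dtall$, the following hold.
\begin{enumerate}
\item For all $\beta \in V_\alpha$, the map $\pi_{\alpha\beta} \colon \Sigma_\beta \to \Sigma_\alpha$ is biholomorphic and preserves orientation.
\item The map $(\bar\phi,\bar\pi_\alpha) \colon \phi^{-1}(V_\alpha)/T \to V_\alpha \times \Sigma_\alpha$ is a homeomorphism.
\item The map $\bar\pi_\alpha$ is locally constant on $S \cap \bar\phi^{-1}(V_\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem~\ref{KT}, there is a trivialization $F_0$. For $\beta \in V_\alpha$, it gives an orientation-preserving homeomorphism
$$j_\beta \colon \Sigma \to \Sigma_\beta, \qquad j_\beta(\sigma) := (\bar\phi,F_0)^{-1}(\beta,\sigma).$$
The map $(\beta,\sigma) \mapsto \bar\pi_\alpha(j_\beta(\sigma))$ is continuous on $V_\alpha \times \Sigma$. Moving $\beta$ to $\alpha$ along a segment therefore gives a homotopy from $\pi_{\alpha\beta} \circ j_\beta$ to $\pi_{\alpha\alpha} \circ j_\alpha = j_\alpha$. Thus $\pi_{\alpha\beta}$ has degree one.

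The normal complex spaces $\Sigma_\alpha$ and $\Sigma_\beta$ are homeomorphic to $\Sigma$, so they have complex dimension one. Normal curves are smooth, so both are compact, connected Riemann surfaces. By Lemma~\ref{holomorphic}, $\pi_{\alpha\beta}$ is holomorphic. A holomorphic map of non-zero degree $d$ between such surfaces takes each value exactly $|d|$ times, counted with multiplicity, whichever orientations are used to compute $d$. Hence $\pi_{\alpha\beta}$ is biholomorphic. Having degree one, it preserves orientation.

(2) The map is continuous, and it is bijective by (1). It is proper because $\phi$ is proper. As its target is metrizable, it is closed, and so it is a homeomorphism.

(3) Each element of $T^\C$ acts as a $T$-equivariant diffeomorphism. So by Lemma~\ref{exceptional}, $\Mexc$ is closed and $T^\C$-invariant. Consequently, for $x \in \Mexc \cap U_\alpha$, the orbit $\pi_\alpha(x) \subseteq \overline{T^\C \cdot x}$ is exceptional. Thus $\bar\pi_\alpha$ maps $S \cap \bar\phi^{-1}(V_\alpha)$ continuously to the set of exceptional orbits in $\Sigma_\alpha$, which is discrete by the same lemma.
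\end{proof}

\begin{remark}
For $p \in \phi^{-1}(\alpha)$, the fiber $\pi_\alpha^{-1}([p])$ is the set called the catchment of $p$ in \cite{CKT}. Part (2) shows that, over $V_\alpha$, its quotient by $T$ is a section of $\bar\phi$. This is the content of the main technical step of that paper, \cite[Lemma 4.9]{CKT}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

In this section, we glue the local trivializations of Proposition~\ref{local}. Their transition functions are locally constant and $\Dtall$ is convex, so the usual monodromy argument applies.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be the set of pairs $(\alpha,c)$, where $\alpha \in \Dtall$ and $c \colon \Sigma_\alpha \to \Sigma$ is an orientation-preserving homeomorphism. By Proposition~\ref{local}(1), each $(\alpha,c) \in E$ determines a \emph{sheet}
$$\{ (\beta, c \circ \pi_{\alpha\beta}) \mid \beta \in V_\alpha \} \subseteq E,$$
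and for fixed $\alpha$ these sheets partition the part of $E$ over $V_\alpha$. By Lemma~\ref{holomorphic},
$$\pi_{\alpha\gamma} = \pi_{\alpha\beta} \circ \pi_{\beta\gamma} \qquad \text{for all } \beta \in V_\alpha \text{ and } \gamma \in V_\alpha \cap V_\beta .$$
So any sheet that contains a point $(\beta,c')$ agrees, over a neighborhood of $\beta$, with the sheet determined by $(\beta,c')$. The sheets therefore make $E$ a covering space of $\Dtall$.

Since $\Dtall$ is convex, this covering has a continuous section $\beta \mapsto (\beta,c_\beta)$. Over the connected set $V_\alpha$ the section stays in one sheet, that is, $c_\beta = c_\alpha \circ \pi_{\alpha\beta}$ for all $\beta \in V_\alpha$. Define $F \colon \Mtall/T \to \Sigma$ to be $c_\beta$ on each $\Sigma_\beta$. Then, for every $\alpha \in \Dtall$,
$$F = c_\alpha \circ \bar\pi_\alpha \quad \text{on } \phi^{-1}(V_\alpha)/T .$$
By Proposition~\ref{local}(2), $F$ is a trivialization, and by Proposition~\ref{local}(3), the painting $F|_S$ is locally constant. By Theorem~\ref{KT}, every painting associated to $M$ is equivalent to $F|_S$, and hence is trivial.
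\end{proof}

\end{document}
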